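\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ptn}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\CC}{\mathbf C}\newcommand{\QQ}{\mathbf Q}\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}\newcommand{\LL}{\mathbf L}\newcommand{\TT}{\mathbf T}
\newcommand{\nn}{\mathbf n}\newcommand{\mm}{\mathbf m}\newcommand{\aA}{\mathbf a}
\newcommand{\Adl}{\mathbb A}
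\newcommand{\AAA}{\mathscr A}\newcommand{\DDD}{\mathscr D}
\newcommand{\UUU}{\mathscr U}\newcommand{\YYY}{\mathscr Y}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}\newcommand{\fn}{\mathfrak n}\newcommand{\fh}{\mathfrak h}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Geometric Batyrev--Manin--Peyre and unipotent orbits]
{Geometric Batyrev--Manin--Peyre in all multidegrees\\
for varieties with a dense unipotent orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family over a smooth projective complex curve whose generic fibre is smooth, projective, and has a dense orbit under a unipotent group. We prove that the normalised class of its moduli space of sections converges in the weight topology, both in the interior of the cone of multidegrees and along each of its faces. We determine exactly when the sections equidistribute. In that case the limit is given by a motivic Euler product, and the weight of the error decreases linearly. The estimate is uniform in tangency conditions, so it also applies to integral sections. This extends a theorem of Faisant, which concerns compactifications of vector groups and multidegrees far from the boundary of the cone.
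\end{abstract}

\maketitle

\section*{Introduction}

The conjectures of Batyrev, Manin and Peyre on rational points of bounded height have a geometric counterpart. The number field becomes the function field of a curve, rational points become sections of a family, and counting is replaced by taking classes in a Grothendieck ring of varieties. Peyre \cite[Question 5.4]{Pe} asked whether the normalised class of the space of sections of a given multidegree converges when the multidegree moves away from the boundary of the dual of the effective cone. The expected limit is a motivic Euler product in the sense of Bilu \cite{Bi}. A precise formulation, together with a stronger principle of equidistribution, is given in \cite{F2}.

Using the motivic Poisson formula as developed by Chambert-Loir and Loeser \cite{CLL} and by Bilu, Faisant \cite{F1} answered this question, in the weight topology, for equivariant compactifications of vector groups. His theorem covers integral sections, and equidistribution is also known for these varieties (see the account in \cite{Bu}). Other known cases include split toric varieties \cite{Bou,F2,BF}, hypersurfaces of low degree \cite{BB,Bu} and split quintic del Pezzo surfaces \cite{BFG}. There are related topological results for maps to flag manifolds \cite{Hu} and for rational curves on compactifications of solvable groups \cite{BHM}.

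In this paper we remove from Faisant's theorem both the commutativity of the group and the condition on the multidegree. The group may be any unipotent group. It acts on one side only and may have a non-trivial generic stabiliser. The boundary need not have normal crossings, and its components need not be geometrically irreducible.

Let $C$ be a smooth projective connected complex curve, of genus $g_C$ and function field $F$. Let $X$ be a smooth projective $F$-variety of dimension $d\ge1$ on which a unipotent $F$-group $G$ acts with a dense orbit $U=Gx_0=G/H\simeq\mathbf A^d_F$. If a homomorphism $G\to\mathbf G_a$ is non-trivial on $H$, then its kernel is still transitive on $U$. We may therefore assume, and always do, that $H\subset[G,G]$. Every homomorphism $\chi:G\to\mathbf G_a$ then descends to a function $f_\chi$ on $U$. We write $(D_\alpha)_{\alpha\in\AAA}$ for the irreducible components of the divisor $X\setminus U$, and $d_\alpha(\chi)\ge0$ for the order of the pole of $f_\chi$ along $D_\alpha$.

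By a \emph{model} we mean a smooth quasi-projective morphism $\YYY\to C$ with generic fibre $X$ and with non-empty irreducible fibres. This is no restriction. The sections of a projective family lift to the smooth locus of a resolution, and they are distributed among finitely many models according to the vertical components which they meet. Let $\DDD_\alpha\subset\YYY$ be the closure of $D_\alpha$. For $\nn\in\NN^\AAA$, let $M_\nn$ be the moduli space of sections $\sigma:C\to\YYY$ such that
\begin{itemize}
\item the generic point of $C$ is mapped into $U$;
\item $\deg\sigma^*\DDD_\alpha=n_\alpha$ for every $\alpha\in\AAA$.
\end{itemize}
Its expected dimension has the form
\[
e_\nn=\deg\sigma^*T_{\YYY/C}+d(1-g_C)=\langle\rho,\nn\rangle+\rho_0+d(1-g_C),
\]
where $\sum\rho_\alpha D_\alpha$ is anticanonical and $\rho_0$ depends only on the model. We compare $[M_\nn]$ with the adelic volume $\vol_\nn$, defined by the motivic Euler product
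\[
\sum_\nn\vol_\nn\TT^\nn=\prod_{p\in C}Z_p(\TT),\qquad
Z_p(\TT)=\int_{\YYY(O_p)}\prod_\alpha T_\alpha^{\ord x^*\DDD_\alpha}\,\mathrm dx .
\]
Here $O_p$ is the completed local ring at $p$. We say that the sections \emph{equidistribute} along a sequence of multidegrees if $[M_\nn]\LL^{-e_\nn}-\vol_\nn$ tends to zero, and still does so after any fixed condition on jets is imposed on both terms (see \S\ref{ss:volumes}). Finally, let $w$ be the weight function and put
\[
\Lambda_0(\nn)=\min_{\chi\ne0}\ \sum_\alpha d_\alpha(\chi)\,n_\alpha\ \ge\ \min_\alpha n_\alpha .
\]

\begin{thmintro}
Let $\YYY\to C$ be a model of a smooth projective variety with a dense unipotent orbit.
\begin{enumerate}
\item The map $\nn\mapsto[M_\nn]\LL^{-e_\nn}$ extends to a continuous map from $(\NN\cup\{\infty\})^\AAA$ to the weight completion of the localised Grothendieck ring.
\item There is a $c>0$ such that, for every $\nn\in\NN^\AAA$,
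\[
w\bigl([M_\nn]\LL^{-e_\nn}-\vol_\nn\bigr)\le-c\,\Lambda_0(\nn)+c^{-1}.
\]
In particular, the value at $(\infty,\dots,\infty)$ is the motivic Tamagawa number, which is non-zero.
\item The sections equidistribute along a sequence of multidegrees if and only if $\Lambda_0(\nn)$ tends to infinity along it.
\end{enumerate}
\end{thmintro}

If the $D_\alpha$ are geometrically irreducible, the Tamagawa number in (2) is
\[
\Bigl(\frac{[\Pic^0C]\,\LL^{-g_C}}{1-\LL^{-1}}\Bigr)^{|\AAA|}
\prod_{p\in C}(1-\LL^{-1})^{|\AAA|}\frac{[\YYY_p]}{\LL^d}.
\]
Proposition \ref{p:volume} gives it in general. On a face where $\Lambda_0$ stays bounded, the limit in (1) can differ from that of $\vol_\nn$. For instance, for the constant family with fibre $\PP^1\times\PP^1$ and $\nn=(0,n)$, it is $\LL^{g_C}$ times the latter. The theorem applies to Bott--Samelson varieties, and to all twisted flag varieties over $F$, since reductive $F$-groups are quasi-split.

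Our most general estimate, Theorem \ref{t:main}, is uniform in the model. From it we deduce the theorem of \cite{F1} on integral sections for every unipotent orbit (Theorem \ref{t:integral}). We do not treat groups which are not unipotent, and we make no claim about the dimensional topology.

The proof does not use the Poisson formula. The obstruction to gluing local sections into a global one lies in a finite-dimensional quotient of $G(\Adl)/G(F)$, where $\Adl$ is the ring of ad\`eles. We show that the direct images of the constant sheaf under the obstruction map are constant in high degree (Theorem \ref{t:equi}). This is a cohomological analogue of the theorem of Green and Tao \cite{GT} that equidistribution on a nilmanifold is governed by horizontal characters. The closest earlier argument is arithmetic. Over number fields, Manin's conjecture for unipotent groups is due to Shalika and Tschinkel \cite{ST} for two-sided compactifications, and to Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} for one-sided ones. As in \cite{TTT}, we proceed by induction on central quotients and use the poles of an additive homomorphism at transverse contacts. Where that paper takes an $L^2$-norm, we use Artin's vanishing theorem. Contacts of high order need a separate linearisation argument.

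Section 1 collects preliminaries, and Section 2 proves the equidistribution theorem for unipotent groups. Section 3 contains the local analysis of our models and the convergence of the adelic volumes. The results on moduli spaces are proved in Section 4.

\section{Preliminaries}

We write $F_p$ for the fraction field of $O_p$, $t$ for a uniformiser, and $\Omega_F$ for the space of rational differentials on $C$.

\subsection{Weights and motivic Euler products}
Let $\mathscr M$ be the Grothendieck ring of complex varieties, localised at $\LL$. The weight $w$ of a class is the highest weight occurring in its image under $[Z]\mapsto\sum(-1)^j[H^j_c(Z)]$ in the Grothendieck ring of Hodge structures. In particular $w([Z])=2\dim Z$. Over a smooth curve $C'$ there is a relative weight $w_{C'}$. We use the following facts from \cite[Chapters 3 and 4]{Bi}, which are recalled in \cite[\S1.3 and \S2]{F1}.
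\begin{itemize}
\item[(E1)] Euler products, absolute or relative, are compatible with cutting the base into locally closed pieces. They are multiplicative in the local factor when one of the two factors has effective coefficients.
\item[(E2)] If $Z\to C'$ has relative dimension $m$, then $w_{C'}([Z])\le2m+1$. If it is moreover smooth with non-empty irreducible fibres, then $w_{C'}([Z]-\LL^m)\le2m$.
\item[(E3)] If $w_{C'}(b_\mm)+1\le-\epsilon|\mm|$ for all $\mm\ne0$, then the coefficient of $\TT^\mm$ in $\prod_{p\in C'}(1+\sum b_{\mm,p}\TT^\mm)$ has weight at most $-\epsilon|\mm|$.
\end{itemize}

\subsection{Direct images on affine spaces}
All complexes are bounded and algebraically constructible, with coefficients in $\QQ$, and all functors are derived. Let $V$ be an affine space. For a complex $\mathcal F$ on $V$, let $\nu(\mathcal F)\in\mathbf Z\cup\{-\infty\}$ be the largest $j$ such that the perverse sheaf ${}^p\mathcal H^j\mathcal F$ is not constant. For a morphism $f:Z\to V$ we put $\nu(f)=\nu(f_!\QQ)$.

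Constant perverse sheaves form a Serre subcategory. Hence an upper bound for $\nu$ is stable under extensions, and one for $\nu(f)$ may be checked on the pieces of a finite partition of $Z$. Comparing the two t-structures shows that $\mathcal H^j\mathcal F$ is constant for $j>\nu(\mathcal F)$. Conversely, if $\mathcal H^j\mathcal F$ is constant for all $j>a$, then $\nu(\mathcal F)\le a+\dim V$. If the fibres of $f$ have dimension at most $\delta$, then by \cite[4.2.4]{BBD}
\begin{equation}\label{e:amplitude}
f_!\QQ\in{}^pD^{\le\dim Z+\delta};\qquad\text{in particular, }\nu(f)\le2\dim Z .
\end{equation}
We also use that a complex on $T\times V$ which is constant on every $\{\tau\}\times V$ is a pull-back from $T$ \cite[Proposition 2.7.8]{KS}.

\begin{lemma}\label{l:formal}
Let $f:Z\to V$ be a morphism and $m=\dim V$.
\begin{enumerate}
\item We have $w\bigl([f^{-1}(0)]-[Z]\LL^{-m}\bigr)\le\nu(f)$.
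\item If $\nu(f)\le2(\dim Z-m)$, then all fibres of $f$ have dimension at most $\dim Z-m$.
\item Let $u:Z\to T$ be a morphism. The sets $T_j=\{\tau\in T:\nu(f|_{u^{-1}(\tau)})=j\}$ are constructible, and $\nu(f)\le m+\max_j(j+2\dim T_j)$.
\item Let $f'$ be a morphism from a subvariety of $V$ to an affine space $V'$, with $\nu(f')=-\infty$. Then $\nu(f'\circ f)\le\nu(f)+2m+\dim V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Gysin map $H_c^j(f^{-1}(0))\to H_c^{j+2m}(Z)(m)$ is a morphism of mixed Hodge structures of weights at most $j$. It is an isomorphism for $j>\nu(f)$. Indeed, $\tau_{>\nu(f)}f_!\QQ$ is constant, and $\tau_{\le\nu(f)}f_!\QQ$ contributes to neither side in these degrees.

(2) Let $\delta$ be the largest dimension of a fibre. If $\delta>\dim Z-m$, then $\mathcal H^{2\delta}f_!\QQ$ is constant and non-zero. All fibres then have dimension $\delta$, which is absurd.

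(3) By generic topological triviality \cite{Ve}, there is a finite partition of $T$ such that $(u,f)_!\QQ$ is locally trivial along each piece. So the $T_j$ are constructible. Over a piece contained in $T_j$, the truncation $\tau_{>j}$ is a pull-back from the piece, and its direct image with compact supports on $V$ is constant. That of $\tau_{\le j}$ lies in degrees at most $j+2\dim T_j$.

(4) Apply $f'_!$ to the two truncations used in (1).
\end{proof}

The next lemma gathers variants of classical properties of the additive convolution \cite[Chapter 2]{Ka} and of the Radon transform \cite{Br}.

\begin{lemma}\label{l:radon}
Let $V$ be a vector space of dimension $m$.
\begin{enumerate}
\item Given $f_i:Z_i\to\CC$, the function $f_1+f_2$ on $Z_1\times Z_2$ satisfies $\nu(f_1+f_2)\le\nu(f_1)+\nu(f_2)$.
\item If $f:Z\to V$ satisfies $\nu(\eta\circ f)\le a$ for all non-zero $\eta\in V^\vee$, then $\nu(f)\le a+m$.
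\item Let $f:Z\to\CC$ and $\lambda:Z\to V^\vee$ be morphisms, and suppose that the fibres of $\lambda$ have dimension at most $\delta$. Then $\{u\in V:\nu(f+\langle\lambda,u\rangle)\ge j\}$ has codimension at least $j-\dim Z-\delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Artin's theorem that direct images under affine morphisms are right t-exact \cite[4.1.1]{BBD}.

(1) Convolution with a constant complex gives a constant complex. So it suffices to consider $\mathcal F_1*_!\mathcal F_2$ with $\mathcal F_i\in{}^pD^{\le\nu_i}$. By Artin's theorem, $\mathcal F_1*_*\mathcal F_2\in{}^pD^{\le\nu_1+\nu_2}$. The cone of the map between the two convolutions is constant, because $\mathcal F_1(x)\otimes\mathcal F_2(z-x)$ is locally constant for $z$ bounded and $|x|$ large.

(2) We may assume $m\ge1$. Let $I\subset V\times V\times\PP(V^\vee)$ be defined by $\eta(v')=\eta(v)$. Pull $\mathcal F=f_!\QQ$ back to $I$ through $v'$, and push it forward with compact supports to a complex $\mathcal G$ on $V\times\PP(V^\vee)$. Its restriction to $V\times\{\eta\}$ is $\eta^*(\eta f)_!\QQ$, so $\tau_{>a}\mathcal G$ comes from $\PP(V^\vee)$. The direct image $\mathcal G'$ of $\mathcal G$ on $V$ thus satisfies $\nu(\mathcal G')\le a+3m-2$. On the other hand, the fibres of $I\to V\times V$ are $\PP^{m-1}$ over the diagonal and $\PP^{m-2}$ elsewhere. Using the powers of the hyperplane class, we see that $\mathcal G'$ is isomorphic to $\mathcal F[2-2m]$ modulo constant complexes.

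(3) Let $\mathcal F\in{}^pD^{\le\dim Z+\delta}$ be the extension by zero of $(f,\lambda)_!\QQ$ to the projective closure $\PP$ of $\CC\times V^\vee$. Put $T=V\times\CC$. Let $i:I\hookrightarrow\PP\times T$ be the family of hyperplanes $\{f+\langle\lambda,u\rangle=z\}$, and let $p,q$ be the two projections of $\PP\times T$. Since $I\to\PP$ is smooth, $i^!p^*\mathcal F=i^*p^*\mathcal F[-2]$. This gives a triangle
\[
\mathcal G[-2]\to q_*p^*\mathcal F\to\mathcal N
\]
on $T$. The middle term is constant, and $\mathcal G|_{\{u\}\times\CC}=(f+\langle\lambda,u\rangle)_!\QQ$. The complement of $I$ is affine over $T$, so $\mathcal N\in{}^pD^{\le\dim Z+\delta+m+1}$. If $\nu(f+\langle\lambda,u\rangle)\ge j$, then $\{u\}\times\CC$ meets the support of $\mathcal H^l\mathcal N$ for some $l\ge j$. This support has dimension at most $\dim Z+\delta+m+1-j$.
\end{proof}

\subsection{Power series}
Let $O=O_p$ and let $\phi\in O[[x_1,\dots,x_d]][1/t]$ be non-zero. Its \emph{order} $\ord\phi$ is the least order of a coefficient. Its \emph{multiplicity} is the order of vanishing at $0$ of the reduction of $t^{-\ord\phi}\phi$ modulo $t$.

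\begin{lemma}\label{l:series}
Suppose that $\phi$ has multiplicity at most $\mu$.
\begin{enumerate}
\item The set of $x\in(tO)^d$ with $\ord\phi(x)\ge\ord\phi+k$ has codimension at least $k/\mu-1$. The same holds in $O^d$ if $\phi$ is a polynomial of degree at most $\mu$.
\item For $x'\in(tO)^d$ and $j\ge1$, the series $\phi(x'+t^jx)$ has multiplicity at most $\mu$ and order at most $\ord\phi+\mu j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a linear change of variables, Weierstrass preparation writes $t^{-\ord\phi}\phi$ as a unit times a monic polynomial in $x_1$ of degree at most $\mu$. Once $x_2,\dots,x_d$ are fixed, $x_1$ must agree with one of its roots to order $k/\mu$. For polynomials, apply this on each residue class.

(2) Translation by $x'$ changes neither the order nor the reduction. After rescaling, some monomial of degree at most $\mu$ has order at most $\ord\phi+\mu j$, and all monomials of degree greater than $\mu$ have larger order.
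\end{proof}

\subsection{Vector bundles of bounded size}\label{ss:size}
A vector bundle on $C$ has \emph{size at most} $a\ge1$ if its Harder--Narasimhan slopes lie in $[-a,a]$. Among bundles of bounded rank, size $O(a)$ is preserved by duals and tensor products. By Riemann--Roch, a bundle of size $O(a)$ has a line subbundle of degree $O(a)$, and the quotient again has size $O(a)$.

Let $\varphi:\mathcal E\to\mathcal E'$ be a map between bundles of size $O(a)$. Its image is a quotient of $\mathcal E$, and the saturation of the image is a subbundle of $\mathcal E'$, so both have degree $O(a)$. Hence $\ker\varphi$ and $\mathcal E/\ker\varphi$ have size $O(a)$, and the torsion of the cokernel has length $O(a)$. For $v\in\mathcal E\otimes O_p$ it follows that
\begin{equation}\label{e:approx}
\varphi(v)\equiv0\bmod t^k\quad\Longrightarrow\quad v\in(\ker\varphi)\otimes O_p+t^{k-O(a)}\mathcal E\otimes O_p .
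\end{equation}

\section{Equidistribution on adelic quotients of unipotent groups}

In this section $G$ is any unipotent $F$-group, of dimension $r$ and with Lie algebra $\fg$.

\subsection{Lattices and large families}
A \emph{lattice} is a bundle of Lie algebras $\fk$ on $C$ with generic fibre $\fg$. Put $\fk_p=\fk\otimes O_p$ and $K=\prod_p\exp\fk_p\subset G(\Adl)$. For an effective divisor $A$, the lattice $\fk(-A)$ defines a normal subgroup $K(A)$ of $K$. For an ideal $\fn\subset\fg$, we write $\fk/\fn$ for the image of $\fk$ in $\fg/\fn$.

The centre of a lattice is the kernel of $\fk\to\fk^\vee\otimes\fk$. By \S\ref{ss:size} and induction, a lattice of size $O(a)$ therefore has a complete flag of ideals $\fk^{(1)}\subset\dots\subset\fk^{(r)}=\fk$ whose graded pieces $\mathcal L_i$ are line bundles of degree $O(a)$. We call $\fk$ \emph{negative} if all the $\mathcal L_i$ have negative degree for some complete flag of ideals. This can always be achieved by a twist of degree $O(a)$.

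Let $\fk$ be negative, and lift each $H^1(C,\mathcal L_i)$ linearly to $\fk^{(i)}\otimes\Adl$. Every $g\in G(\Adl)$ has a unique expression
\[
g=\kappa\exp(v_r)\cdots\exp(v_1)\beta,\qquad\kappa\in K,\quad v_i\in H^1(C,\mathcal L_i),\quad\beta\in G(F),
\]
and the factors depend algebraically on $g$. For $r=1$ this is the adelic description of $H^1$, together with $H^0(\mathcal L_1)=0$. The general case follows by induction, since $\fk^{(1)}$ is central. Thus $K\times G(F)$ acts freely on $G(\Adl)$, and
\[
B(\fk)=K\backslash G(\Adl)/G(F)
\]
is an affine space of dimension $h^1(\fk)$ with origin $[1]$.

\begin{defn}\label{d:large}
Fix an integer $\mu\ge1$. A \emph{family} consists of a finite set of places $S=S_1\sqcup S_2$ and, for each $p\in S$, a morphism $\gamma_p:Z_p\to G(F_p)$ with bounded poles, subject to the following conditions.
\begin{itemize}
\item For $p\in S_1$, the space $Z_p$ is a variety, or the limit of a tower of affine space bundles over a variety.
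\item For $p\in S_2$, it is the ball $(tO_p)^d$, and $\log\gamma_p$ has coordinates in $O_p[[x]][1/t]$. For each $i$, every non-zero $F_p$-linear combination of the coordinates of $\Theta_{p,i}=(\partial_i\gamma_p)\gamma_p^{-1}$ has multiplicity at most $\mu$.
\end{itemize}
A \emph{character of conductor at most $n$} is a non-zero linear map $\chi:\fg/[\fg,\fg]\to\Omega_F$ which sends $\fk$ into $\omega_C(A)$ for some effective divisor $A$ of degree at most $n$. A place $p\in S_1$ is \emph{active} for $\chi$ if $Z_p$ is irreducible, $\log\gamma_p$ takes values in $t^{-\mu}\fk_p$, and $\res_p\chi(\log\gamma_p)$ is not constant. The \emph{depth} of $\chi$ at $p\in S_2$ is $-\min_i\ord(\chi(\Theta_{p,i})/\mathrm dt)$.

The family is \emph{$n$-large} if every character of conductor at most $n$ either has at least $n$ active places or has depth at least $n$ at some place.
\end{defn}

A family defines a map $\gamma:Z=\prod_pZ_p\to G(\Adl)$, with trivial components outside $S$. Dimensions and the invariant $\nu$ refer to a sufficiently high finite stage of $Z$. The difference $\nu-2\dim Z$ does not depend on the stage.

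Three operations preserve largeness up to a controlled loss. Passing to $(\fk/\fn)(-A)$ decreases $n$ by at most $\deg A$. Forgetting $k$ places of $S_1$ decreases it by at most $k$. Replacing a ball by a sub-ball $x'+t^j(tO_p)^d$ decreases it by at most $(\mu+1)j$, by Lemma \ref{l:series}(2).

\begin{thm}\label{t:equi}
There is a $c>0$, depending only on $C$, $r$ and $\mu$, with the following property. If $\fk$ is negative of size at most $a$ and the family is $n$-large, then the induced morphism $\psi:Z\to B(\fk)$ satisfies
\[
\nu(\psi)\le2\dim Z-cn+a/c .
\]
\end{thm}

The proof is by induction on $r$, the case $r=0$ being trivial. It occupies the rest of this section. Implied constants depend only on $C$, $r$ and $\mu$.

\subsection{Reduction to a one-dimensional centre}
Let $\fz$ be the centre of $\fg$. We construct an abelian ideal $\fa\supset\fz$ which is its own centraliser. Start from $\fa=\fz$. As long as $\fa$ is smaller than its centraliser $\mathfrak c$, add to it a line of degree $O(a)$ in the part of $\mathfrak c/\fa$ which is killed by $\fg$. Complete $\fz\subset\fa$ to a flag of ideals with graded pieces of degree $O(a)$. The map $B(\fk(-A))\to B(\fk)$ is a trivial fibration. By Lemma \ref{l:formal}(4), a twist of degree $O(a)$ thus allows us to assume that these graded pieces are negative.

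Fix a small $\varepsilon>0$, on which the implied constants will not depend, and put $k=\lfloor\varepsilon n\rfloor$. By \eqref{e:amplitude}, we may assume that $a/k$ is as small as we wish. The induction hypothesis and Lemma \ref{l:formal}(2) give the following.
\begin{itemize}
\item[(F)] If $\fn\in\{\fz,\fa\}$ and $\deg A=O(k)$, then the fibres of the map from an $n/2$-large family $Z'$ to $B((\fk/\fn)(-A))$ have dimension at most $\dim Z'-\dim B((\fk/\fn)(-A))$.
\end{itemize}

Let $b\in B(\fk/\fa)$, let $G_b\subset G(\Adl)$ be its preimage, and choose $g_b\in G_b$. The map $u\mapsto[g_b\exp u]$ identifies the fibre of $B(\fk)$ over $b$ with $H^1(C,\fa_b)$, where $\fa_b=\Ad(g_b)^{-1}(\fk\cap\fa)$. By Serre duality, a non-zero linear form on this space is $u\mapsto\sum_p\res_p\eta(u_p)$ for a unique $\eta\in H^0(C,\fa_b^\vee\otimes\omega_C)$. It defines a function $f$ on $G_b$.

For $g=\kappa g_b\exp(u)\beta$, put $\eta_g=\kappa g_b\cdot\eta$, the dot denoting the coadjoint action. This is well defined, since $\kappa$ is unique modulo $\exp\fa$. The adelic covector $\eta_g$ is \emph{integral}, in the sense that it sends $\fk\cap\fa$ to regular differentials at every place. It restricts to $\xi=\eta|_\fz$ on $\fz$, and
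\begin{equation}\label{e:translate}
f(\exp(v)g)=f(g)+\sum_p\res_p\eta_g(v_p)\qquad(v\in\fa\otimes\Adl).
\end{equation}
We also write $f$ for the induced function on $Z_b=\gamma^{-1}(G_b)$. It suffices to prove, for all $b$ and $\eta$ and some fixed $c'>0$, that
\begin{equation}\label{e:goal}
\nu(f)\le2\dim Z-c'k+O(a).
\end{equation}
Indeed, Lemma \ref{l:radon}(2) then gives a bound $\nu_0$ of the same shape on every fibre of the projection $B(\fk)\to B(\fk/\fa)$. So $\tau_{>\nu_0}\psi_!\QQ$ is a pull-back from $B(\fk/\fa)$. Pushing it forward shows that its cohomology sheaves are constant in degrees greater than $\nu(Z\to B(\fk/\fa))$, and this number is bounded by induction.

Suppose that $\fn=\ker\xi$ is non-zero. By \S\ref{ss:size}, the lattice $\fk/\fn$ has size $O(a)$. So $f$ factors through a function $f'$ on the part of $B((\fk/\fn)(-A))$ above $b$, for some $A$ of degree $O(a)$. This function is affine and non-constant on the fibres of the map to $B((\fk/\fa)(-A))$, whence $\nu(f')=-\infty$ by Lemma \ref{l:formal}(3). Then \eqref{e:goal} follows from Lemma \ref{l:formal}(4) and the induction hypothesis.

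\emph{From now on, $\fz$ has dimension one and $\xi\ne0$.} We attach to $\xi$ a character $\chi$. If $\fg=\fz$, we take $\chi=\xi$. Otherwise $\fa\ne\fz$. We then choose a non-central section $v_2\in\fa$ of $\fk^{(2)}(A_1)$, with $A_1$ effective of degree $O(a)$, and put $\chi=\xi([\,\cdot\,,v_2])$. In both cases $\chi$ is a character of conductor $O(a)$, so the largeness hypothesis applies to it.

\subsection{A bilinear estimate}
Consider a map $Y\times Z'\to G(\Adl)$ of the form $g=h(y)\gamma'(z')$, where $Y$ is a variety and $Z'$ is an $n/2$-large family. Let $\mathcal P$ be an open condition on integral covectors which depends only on their restriction to an effective divisor $A_0$. Assume that $h(y)K(A')h(y)^{-1}\subset K(A_0)$ for all $y$, where $\deg A'=O(k)$.

\begin{lemma}\label{l:bilinear}
Suppose that for every adelic covector $\zeta$ on $\fa$ extending $\xi$, the set of $y$ such that $h(y)\cdot\zeta$ is integral and satisfies $\mathcal P$ has dimension at most $\dim Y-k'$. Then, on the locus in $Y\times Z'$ where $g\in G_b$ and $\eta_g$ satisfies $\mathcal P$,
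\[
\nu(f)\le2\dim(Y\times Z')-k'+2 .
\]
\end{lemma}

\begin{proof}
For $x=[g']\in B'=B(\fk(-A'))$, let $Y_x$ be the set of $y$ such that $h(y)g'\in G_b$ and $\eta_{h(y)g'}$ satisfies $\mathcal P$. Put $f_x(y)=f(h(y)g')$. These data do not depend on the representative $g'$. Moreover, $Y_x$ depends only on the image of $x$ in $B((\fk/\fa)(-A'))$.

The fibre of $B'$ over this image is a vector space $V$, consisting of the classes $[g'\exp u]$. By \eqref{e:translate},
\[
f_{[g'\exp u]}=f_x+\langle\lambda,u\rangle,\qquad\lambda(y)=(h(y)g')^{-1}\cdot\eta_{h(y)g'}\in V^\vee .
\]
On a fibre of $\lambda$ we have $\eta_{h(y)g'}=h(y)\cdot\zeta$ for the fixed covector $\zeta=g'\cdot\lambda$. So these fibres have dimension at most $\dim Y-k'$. Put $j_0=2\dim Y-k'+1$. By Lemma \ref{l:radon}(3), the set $\{x\in B':\nu(f_x)\ge j\}$ has codimension at least $j-j_0$.

Translating $x$ by the centre adds a constant to $f_x$. This set is therefore a pull-back from $B((\fk/\fz)(-A'))$. By (F), its preimage in $Z'$ has dimension at most $\dim Z'-\max(0,j-j_0)$. Lemma \ref{l:formal}(3) now gives $\nu(f)\le1+j_0+2\dim Z'$.
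\end{proof}

\subsection{Many active places}
Suppose that $\chi$ has at least $n$ active places. If $\fg=\fz$, then up to a constant $f$ is the sum of the functions $\res_p\chi(\log\gamma_p)$ on the factors $Z_p$. Lemma \ref{l:radon}(1) and \eqref{e:amplitude} give $\nu(f)\le2\dim Z-n$.

Otherwise, choose a set $I$ of $k$ active places outside $A_1$. Put $Y=\prod_{p\in I}Z_p$ and $h=(\gamma_p)_{p\in I}$, and let $Z'$ be the product of the other factors. Take $A_0=0$ and $A'=r\mu\sum_{p\in I}p$, and let $\mathcal P$ be the condition which always holds. If $\zeta$ extends $\xi$, then for $p\in I$
\[
(h\cdot\zeta)_p(v_2)=\zeta_p(v_2)-\chi(\log\gamma_p).
\]
The integrality of $h\cdot\zeta$ thus prescribes $\res_p\chi(\log\gamma_p)$ for every $p\in I$. Lemma \ref{l:bilinear} applies with $k'=k$ and proves \eqref{e:goal}.

\subsection{One deep place}
Suppose finally that $\chi$ has depth at least $n$ at $s\in S_2$. Put $O=O_s$ and $\fa_s=(\fk\cap\fa)\otimes O$. Orders of vectors are measured with respect to $\fk_s$.

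\begin{lemma}\label{l:rare}
Let $\gamma':Z'\to G(\Adl)$ be an $n/2$-large family, let $v\in\fa_s$, and let $\ord v\le m\le k$. The locus where $g=\gamma'(z')$ lies in $G_b$ and $\ord_s\eta_g(v)\ge m$ has dimension at most $\dim Z'-(m-\ord v)/r+O(a)$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be the component at $s$ of $\eta_{g_b}$. Then $\eta_g(v)=(\kappa\cdot\eta_0)(v)$ is a polynomial of degree at most $r$ in $\log\kappa\in(\fk/\fa)_s$. The jet of $\kappa$ modulo $t^k$ is the coordinate on the fibre of $B((\fk/\fa)(-ks))$ over $b$. By (F) and Lemma \ref{l:series}(1), it suffices to show that the order $M$ of this polynomial is at most $\ord v+O(a)$.

The $O$-span $\mathfrak i_0$ of the orbit of $v$ under $\exp\fk_s$ is an ideal of $\fk_s$, and $\eta_0$ vanishes on it modulo $t^M$. Put $\mathfrak i_{l+1}=[\fk_s,\mathfrak i_l]$, so that $\mathfrak i_r=0$. Suppose that $\mathfrak i_{l+1}\equiv0\bmod t^{M'}$ with $M'\le M$. By \eqref{e:approx}, each element of $\mathfrak i_l$ is congruent modulo $t^{M'-O(a)}$ to a central element $z$. Then $\xi(z)\equiv0\bmod t^{M'-O(a)}$. As $\xi$ is a non-zero section of a line bundle of degree $O(a)$, we get $\mathfrak i_l\equiv0\bmod t^{M'-O(a)}$. Descending induction on $l$ gives $\ord v\ge M-O(a)$.
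\end{proof}

We now linearise $\gamma_s$ in its fastest direction. Let $-e$ be the least order of the $\Theta_{s,i}$, attained for $i=1$, say. Then $e\ge n-O(a)$. Put $j=2rk$ and cut $Z_s$ into the sub-balls $x'+t^j(tO)^d$. By Lemma \ref{l:series}(1), those on which $\ord\Theta_{s,1}(x')>k-e$ fill a set of codimension at least $k/\mu-1$. By \eqref{e:amplitude} we may discard them. By Lemma \ref{l:formal}(3), it is enough to prove \eqref{e:goal} for the family $Z'$ obtained by replacing $Z_s$ with one of the remaining sub-balls. This family is $n/2$-large.

Write $\Theta_{s,1}(x')=t^{-e'}\theta$, where $\theta\in\fk_s$ has order $0$ and $e-k\le e'\le e$. Since $e'-k>j$, the sub-ball is stable under adding $t^{e'}y$ to the first coordinate, for $y\in t^{-k}O$. We claim that for $x$ in the sub-ball
\begin{equation}\label{e:linear}
\gamma_s(x_1+t^{e'}y,x_2,\dots,x_d)\in\exp(\fk_s)\exp(y\theta)\,\gamma_s(x).
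\end{equation}
Write $y=t^{-k}u$, and write the left-hand side as $\exp(y\theta)\delta(u)\gamma_s(x)$. Its logarithmic derivative in $u$ is $t^{-k}\theta$ modulo $t^{j-2k}$. The operators $\Ad(\exp(\pm y\theta))$ have poles of order at most $(r-1)k$. Hence $\delta'\delta^{-1}\equiv0\bmod t^{(r-1)k}$. Since the residue characteristic is zero, integration gives $\log\delta\equiv0\bmod t^{(r-1)k}$. Conjugating by $\exp(y\theta)$ proves \eqref{e:linear}.

Addition of $t^{e'}y$ is a trivial fibration with affine fibres. So for any $k''\le k$, we may replace $Z'$ by $Y\times Z'$, where $Y$ is the space of polar parts of order at most $k''$, mapped to $G(\Adl)$ by $g=\exp(y\theta)\gamma(z')$. There are two cases.

\smallskip
\emph{First case: some $v_0\in\fa_s$ is such that $v=[\theta,v_0]$ has order less than $k/4$.} Take $k''=k$, $A_0=ks$ and $A'=(r+1)ks$. Let $\mathcal P$ be the condition $\ord_s\eta_g(v)<k/2$. For fixed $y$, the family $\exp(y\theta)\gamma$ is $n/2$-large. By Lemma \ref{l:rare}, the locus where $\mathcal P$ fails has codimension at least $k/(4r)-O(a)$, and we discard it.

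Given $\zeta$, consider the polynomial $P(y)=(\exp(y\theta)\cdot\zeta)_s(v_0)$, of degree at most $r$. Its derivative is $-(\exp(y\theta)\cdot\zeta)_s(v)$. If $\mathcal P$ holds for some $y$, then $P(t^{-k}u)$, as a polynomial in $u$, has order less than $-k/2$. By Lemma \ref{l:series}(1), the covector $\exp(y\theta)\cdot\zeta$ can then be integral only in codimension at least $k/(2r)-1$. Lemma \ref{l:bilinear} gives \eqref{e:goal}.

\smallskip
\emph{Second case: all elements of $[\theta,\fa_s]$ have order at least $k/4$.} As $\fa$ is its own centraliser, \eqref{e:approx} provides a $v\in\fa_s$ with $\ord(\theta-v)\ge k/4-O(a)$. In particular $\ord v=0$. Take $k''=\lfloor k/(8r)\rfloor$. The Campbell--Hausdorff formula gives $\exp(y\theta)\in\exp(\fk_s)\exp(yv)$ for $y\in Y$. So the locus above $b$ is $Y\times Z'_b$, and by \eqref{e:translate} the function $f$ is affine on each $Y\times\{z'\}$. It is non-constant there unless $\ord_s\eta_{\gamma(z')}(v)\ge k''$. By Lemma \ref{l:rare}, this happens only in codimension at least $k''/r-O(a)$. On the rest, $\nu(f)=-\infty$ by Lemma \ref{l:formal}(3).

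This proves \eqref{e:goal}, and with it Theorem \ref{t:equi}.\qed

\section{Compactifications of unipotent homogeneous spaces}

\subsection{Models of bounded complexity}
We return to the notation of the introduction, and put $\DDD=\sum\DDD_\alpha$ and $\UUU=\YYY\setminus\DDD$. Let $C_\alpha\to C$ be the finite cover whose function field is the algebraic closure of $F$ in $F(D_\alpha)$, and let $g_\alpha$ be its genus.

Fix a model $\YYY_0$, a negative lattice $\fk_0$, and a section $\varsigma:U\to G$ of the orbit map. Choose a non-empty finite set $\Sigma_0\subset C$ outside which the following hold. The group scheme $\exp\fk_0$ acts on $\YYY_0$. The isomorphism $U\simeq\mathbf A^d$ and the section $\varsigma$ extend, and the orbit map is smooth. The covers $C_\alpha\to C$ are \'etale. The divisor $\DDD_p$ is reduced, and its irreducible components correspond to the points of $\coprod C_\alpha$ above $p$.

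\begin{defn}
A model $\YYY$ has \emph{complexity at most} $\delta$ if there is an effective divisor $A$ of degree at most $\delta$, with support $\Sigma\supset\Sigma_0$, such that:
\begin{itemize}
\item $\YYY=\YYY_0$ above $C\setminus\Sigma$;
\item the local sections of $\fk_0(-A)$ are regular vector fields on $\YYY$;
\item each point above $p\in\Sigma$ has a neighbourhood in $\YYY\otimes\mathcal O_{C,p}$ which is open in some $\Spec\mathcal O_{C,p}[y_1,\dots,y_\delta]$, the $y_i$ being rational functions of degree at most $\delta$ on $U\simeq\mathbf A^d_F$.
\end{itemize}
\end{defn}

Every model has finite complexity. The coefficients of the $y_i$ are not required to be bounded, and this is what allows unbounded tangency conditions. From now on $\YYY$ has complexity at most $\delta$, and implied constants may depend on $\delta$ and on the data fixed above.

A vector field divisible by $t^j$, with $j\ge1$, exponentiates to an automorphism of the formal completion of $\YYY$ along $\YYY_p$ which is trivial modulo $t^j$. So for every effective divisor $A'$, the group attached to $\fk_0(-2A-A')$ preserves $\prod_p\YYY(O_p)$. It also preserves the contact orders with the $\DDD_\alpha$ and the restrictions of arcs to $A'$.

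For a non-trivial $\chi:G\to\mathbf G_a$, let $e_p(\chi)\in\mathbf Z$ be the order of the pole along $\YYY_p$ of the relative differential $\mathrm df_\chi$. Put
\[
\Lambda(\YYY,\nn)=\min_{\chi\ne0}\Bigl(\sum_\alpha d_\alpha(\chi)n_\alpha+\sum_{p\in C}e_p(\chi)\Bigr).
\]
View $\chi$ as a rational section of $\fk_0(-A)^\vee$. Since $\mathrm df_\chi(v)=\chi(v)$ for $v\in\fg$, we have
\begin{equation}\label{e:ep}
e_p(\chi)\ge-\ord_p\chi,\text{ with equality for }p\notin\Sigma,\qquad\text{and}\qquad\sum_p\ord_p\chi\le O(1).
\end{equation}
Only finitely many vectors $(d_\alpha(\chi))_\alpha$ occur. For a fixed model it follows that
\begin{equation}\label{e:fixed}
\Lambda(\YYY,\nn)=\Lambda_0(\nn)+O_\YYY(1).
\end{equation}

\subsection{Contacts with the boundary}

\begin{lemma}\label{l:contact}
There is a $\mu=O(1)$ with the following properties.
\begin{enumerate}
\item The arcs at $p$ having contact order $m$ with $\DDD$ have codimension at least $m/\mu$. If $p\notin\Sigma$, the codimension is also at least $\min(m,2)$.
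\item Let $p\in\Sigma$, let $x'$ be an arc at $p$, and let $j>\ord x'^*\DDD$. In suitable \'etale coordinates, the restriction of $\varsigma$ to the ball $x'+t^j(tO_p)^d$ satisfies the conditions imposed on places of $S_2$ in Definition \ref{d:large}. The depth of $\chi\,\mathrm dt$ on this ball is at least $e_p(\chi)-(\mu+1)j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a non-zero rational function of bounded degree on $U_{F_p}$. In a chart above $p\in\Sigma$, its divisor of zeros is part of a hyperplane section of the closure of the image of $(y_1,\dots,y_\delta,\phi)$. It is thus a cycle of bounded degree in $\PP^\delta_{F_p}$, and so is its specialisation. Multiplicities are bounded by degrees. Hence the closure of this divisor meets $\YYY_p$ in a divisor of bounded multiplicity at every point. The same holds for poles. It holds in particular for $\DDD$, since a general linear function on $U$ has a pole along each $D_\alpha$. Outside $\Sigma$, the multiplicities of $\DDD_p$ are bounded because the model is fixed.

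The first bound in (1) follows from Lemma \ref{l:series}(1), as the origin of the arc must lie on $\DDD_p$ when $m\ge1$. The second holds because $\DDD_p$ is reduced.

For (2), translates of $d$ of the $y_i$ are \'etale coordinates centred at the origin of $x'$. By Cramer's rule, any linear combination of the coordinates of $(\partial_i\varsigma)\varsigma^{-1}$ is a rational function of bounded degree. It thus has the form $\phi/z^m$, where $z$ is a local equation of $\DDD$ and $\phi$ is a power series of bounded multiplicity. On the ball, $z$ is $z(x')$ times a unit, so the coordinates of $\log\varsigma$ are bounded power series. We conclude by Lemma \ref{l:series}(2), noting that rescaling multiplies derivatives by $t^j$.
\end{proof}

For $p\notin\Sigma$, the set of arcs meeting $\DDD$ transversally at a point of $\DDD_\alpha$ has one irreducible component for each point of $C_\alpha$ above $p$.

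\begin{lemma}\label{l:active}
Let $\chi$ be a character of conductor at most $n$ for $\fk_0$, with $d_\alpha(\chi)>0$. For all but $O(n+1)$ places $p$, the function $x\mapsto\res_pf_\chi(x)$ is non-constant on each of these components.
\end{lemma}

\begin{proof}
Put $e=d_\alpha(\chi)$. The leading coefficients along $D_\alpha$ of the functions $f_{\chi'}$ with $d_\alpha(\chi')\le e$ form a finite-dimensional $F$-space. Choose finitely many general closed points of $D_\alpha$ on which evaluation is injective on this space. At one of them, the leading coefficient of $f_\chi$ is a non-zero rational section of a fixed line bundle on a fixed cover of $C_\alpha$. It has $O(n+1)$ poles, hence $O(n+1)$ zeros.

So outside $O(n+1)$ places, $f_\chi$ has no pole along $\YYY_p$, and its leading coefficient does not vanish identically on any component of $\DDD_{\alpha,p}$. Near a general point of such a component we can write $f_\chi=z^{-e}\mathrm dt$, where $z$ is an analytic coordinate. Let $u\ne0$. If $e=1$, an arc with $z=t/u$ has residue $u$. If $e\ge2$, an arc with $z=t(1+ut^{e-1})^{-1/e}$ has residue $u$.
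\end{proof}

\subsection{Convergence of the adelic volumes}\label{ss:volumes}
A \emph{jet condition of degree $a$} is a variety $W$ with an algebraic family of pairs $(A_y,j_y)_{y\in W}$, where $A_y$ is an effective divisor of degree $a$ and $j_y$ is a section of $\YYY$ over $A_y$. We put
\[
M_\nn(W)=\{(y,\sigma)\in W\times M_\nn:\sigma|_{A_y}=j_y\}.
\]
For $y\in W$ and $E=(E_\alpha)\in\prod_\alpha\Sym^{n_\alpha}C$, let $\Omega=\prod_p\Omega_p\subset U(\Adl)$ be the set of collections of arcs of $\YYY$ which restrict to $j_y$ and pull each $\DDD_\alpha$ back to $E_\alpha$. Then $\Omega\cap U(F)$ is the fibre of $M_\nn(W)$ over $(y,E)$. Let $S$ be the union of $\Sigma$ with the supports of $A_y$ and $E$, and let $l$ be the number of points of the support of $E$ outside $\Sigma$.

Cut $W\times\prod\Sym^{n_\alpha}C$ into finitely many subvarieties $R$ over which $S$ is finite \'etale of constant degree and $l$ is constant. Note that $\dim R\le\dim W+l$. For $N$ large, the truncations $\Omega^N$ of the sets $\prod_{p\in S}\Omega_p$ modulo $t^N$ form a variety $\Omega^N_R$ over $R$. We set
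\[
\vol_\nn(W)=\sum_R[\Omega^N_R]\,\LL^{-Nd|S|}.
\]
By the definition of Euler products, this is $\vol_\nn$ when $W$ is a point and $a=0$.

Let $L_p(\TT)$ be the product over $\alpha$ of the Kapranov zeta functions of the fibres of $C_\alpha\to C$, evaluated at $\LL^{-1}T_\alpha$. Put
\[
\mathfrak s_\alpha(m)=[\Sym^mC_\alpha]\LL^{-m},\qquad
\mathfrak s_\alpha(\infty)=\frac{[\Pic^0C_\alpha]\LL^{-g_\alpha}}{1-\LL^{-1}} .
\]

\begin{ptn}\label{p:volume}
The function $\nn\mapsto\vol_\nn(W)$ extends continuously to $(\NN\cup\{\infty\})^\AAA$. Replacing coordinates $n_\alpha\ge n$ by $\infty$ changes it by a class of weight at most $-n/\mu+2\dim W+O(1)$. One has $w(\vol_\nn-1)<0$ for all $\nn$, and
\[
\vol_{(\infty,\dots,\infty)}=\prod_\alpha\mathfrak s_\alpha(\infty)\cdot\prod_{p\in C}\frac{Z_p(\TT)}{L_p(\TT)}\bigg|_{\TT=1},\qquad\text{where }Z_p(1)=\frac{[\YYY_p]}{\LL^d}.
\]
\end{ptn}

This last value is the motivic Tamagawa number.

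\begin{proof}
We follow the treatment of the trivial character in \cite{Bi,F1}. Over $C'=C\setminus\Sigma$, write $Z_p/L_p=1+\sum b_\mm\TT^\mm$. If $|\mm|\ge2$, Lemma \ref{l:contact}(1) shows that $b_\mm$ has relative dimension at most $-\max(2,|\mm|/\mu)$. The coefficient of $T_\alpha$ is
\[
[\DDD_\alpha^\circ](1-\LL^{-1})\LL^{-d}-[C_\alpha]\LL^{-1},
\]
where $\DDD_\alpha^\circ$ is the part of $\DDD_\alpha$ at which $\DDD$ is smooth over $C'$. It has relative weight at most $-2$, by (E2) applied over $C_\alpha$. In all cases $w_{C'}(b_\mm)+1\le-|\mm|/\mu$.

At the places of $\Sigma$ and of $A_y$, the coefficients of the local factors, with or without the jet condition, have dimension at most $-|\mm|/\mu$. The same is true of $Z_p^{-1}$ for $p\notin\Sigma$. By (E1) and (E3),
\[
\sum_\nn\vol_\nn(W)\TT^\nn=\Bigl(\sum_\mm h_\mm\TT^\mm\Bigr)\prod_{p\in C}L_p(\TT),\qquad w(h_\mm)\le2\dim W-|\mm|/\mu .
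\]
Therefore $\vol_\nn(W)=\sum_{\mm\le\nn}h_\mm\prod_\alpha\mathfrak s_\alpha(n_\alpha-m_\alpha)$, a formula which also makes sense for infinite $n_\alpha$. By Riemann--Roch, $w(\mathfrak s_\alpha(m)-\mathfrak s_\alpha(\infty))\le-2m+O(1)$. This gives the continuity and the rate. Without a jet condition, $h_0$ and all the $\mathfrak s_\alpha(m)$ are equal to $1$ modulo negative weights.
\end{proof}

\section{Moduli spaces of sections: asymptotic behaviour}

\subsection{Comparison with the adelic volume}

\begin{thm}\label{t:main}
Given $\delta$ and $a$, there is a $c>0$ such that for every model $\YYY$ of complexity at most $\delta$, every $\nn\in\NN^\AAA$ and every jet condition $W$ of degree $a$,
\[
w\bigl([M_\nn(W)]\LL^{-e_\nn}-\vol_\nn(W)\bigr)\le-c\,\Lambda(\YYY,\nn)+c^{-1}+2\dim W .
\]
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda(\YYY,\nn)$. Implied constants may now depend on $a$. We treat each piece $R$ separately, and write $M_R$ for the part of $M_\nn(W)$ above it. The constructions below are made at a point $(y,E)\in R$. They are algebraic in this point, with constant ranks, once the partition is refined.

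\smallskip
\emph{Step 1: the obstruction map.} Put $\fk=\fk_0(-2A-A_y)$ and $B=B(\fk)$. Then $K$ preserves $\Omega$, the lattice $\fk$ has size $O(1)$, and $\dim B=O(1)$. Let $\fg=\fg_1\supset\fg_2\supset\cdots$ be the lower central series, and consider the lattice
\[
\fk^+=\sum_i(\fk_0\cap\fg_i)(iA^+),\qquad A^+=N_0\sum_\alpha E_\alpha+N_1\Sigma .
\]
Let $\fh^+$ be its intersection with the Lie algebra of $H$, and let $K^+$ and $H^+$ be the corresponding groups. Take $N_0=O(1)$ at least equal to the orders of the poles of $\log\varsigma$ along the $D_\alpha$, and then take $N_1$ very large. Then $\varsigma(\Omega)\subset K^+$. Moreover, the graded pieces of $\fh^+$ for a fixed central series have no $H^1$. So $H^1(\fh^+)=0$ and $H(\Adl)=H^+H(F)$.

Choose $N_2$ such that the ideal $\fk^-=\fk^+(-N_2S)$ lies in $\fk$, and put $\fh^-=\fh^+(-N_2S)$. The following are finite-dimensional complex unipotent groups:
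\[
Q=K^+/K^-,\quad Q_H=H^+/H^-,\quad\Gamma=G(F)\cap K^+,\quad\Gamma_H=H(F)\cap K^+ .
\]
For $N$ large, $\varsigma$ induces a morphism $\Omega^N\to Q$. Put
\[
Z=\{(x,g)\in\Omega^N\times Q:g\in\varsigma(x)Q_H\}\simeq\Omega^N\times Q_H,\qquad\psi(x,g)=[g]\in B .
\]

\emph{Step 2: the fibre over the origin.} We have $\psi(x,g)=0$ if and only if $g=\kappa\beta$ with $\kappa\in K/K^-$ and $\beta\in\Gamma$. These elements are unique, and $\beta x_0\in\Omega\cap U(F)$. Conversely, a point of $\Omega\cap U(F)$ lies in both $K^+x_0$ and $G(F)x_0$. Since $H(\Adl)=H^+H(F)$, it equals $\beta x_0$ for some $\beta\in\Gamma$, which is unique modulo $\Gamma_H$. We obtain a surjection $\psi^{-1}(0)\to\Omega\cap U(F)$. Its fibre over a section $\sigma=\beta x_0$ is one orbit of $K\times\Gamma_H$, hence an affine space. The dimension of this orbit is
\[
\dim K/K^-+\dim\Gamma_H+\dim(K^-\sigma),
\]
where $K^-\sigma$ is the orbit in $\Omega^N$.

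The image $\mathcal E$ of $\fk^-$ in $\sigma^*T_{\YYY/C}$ is isomorphic, through $\beta$, to $\fk^-/\fh^-$. It contains $\sigma^*T_{\YYY/C}(-NS)$ for $N$ large, and $\dim(K^-\sigma)$ is the length of the quotient. The Euler characteristics of $\fk^-$, $\fh^-$ and $\sigma^*T_{\YYY/C}(-NS)$ are respectively
\[
-\dim B-\dim K/K^-,\qquad\dim\Gamma_H-\dim Q_H,\qquad e_\nn-Nd|S| .
\]
Put $q=\dim Q_H+Nd|S|$. The fibres therefore have dimension $q-\dim B-e_\nn$.

All this holds over any extension of $\CC$. Letting $(y,E)$ vary, we get a morphism $\psi_R:Z_R\to B$ such that
\begin{equation}\label{e:classes}
[\psi_R^{-1}(0)]=[M_R]\LL^{q-\dim B-e_\nn},\qquad[Z_R]=[\Omega_R^N]\LL^{q-Nd|S|}.
\end{equation}

\emph{Step 3: the estimate at a point of $R$.} We claim that
\begin{equation}\label{e:pointwise}
\nu(\psi)\le2(q-l)-c\Lambda+O(1).
\end{equation}
Let $c_p$ be the codimension of the set of arcs at $p$ with the contact orders prescribed by $E$. Then $\dim Z\le q-\sum c_p$ and $\sum c_p\ge l$. Fix a small $\epsilon>0$. If $\Lambda$ is bounded, or if $\sum c_p\ge l+\epsilon\Lambda$, then \eqref{e:pointwise} follows from \eqref{e:amplitude}. Assume that neither is the case.

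Call a place \emph{simple} if it lies outside $\Sigma$ and $A_y$ and has multiplicity one in $\sum E_\alpha$. A place outside $\Sigma$ of multiplicity $m\ge2$ has $c_p-1\ge m/(2\mu)$, by Lemma \ref{l:contact}(1). So the part of $\sum E_\alpha$ at non-simple places has degree less than $j=\lfloor2\mu\epsilon\Lambda\rfloor+a+1$.

At each $p\in\Sigma$, fix the arc modulo $t^{j+1}$ and the component in $Q_H$. At each simple place, fix an irreducible component of $\Omega_p$. By Lemma \ref{l:formal}(3), it suffices to bound $\nu-2\dim$ on the resulting subsets of $Z$. By Lemma \ref{l:contact}(2), each of them is a family in the sense of Definition \ref{d:large}, with $S_2=\Sigma$ and $\gamma_p(x,h)=\varsigma(x)h$. Indeed, right translation does not change the $\Theta_{p,i}$. After enlarging $\mu$, we have $\fk_p^+\subset t^{-\mu}\fk_p$ at simple places.

We check that this family is $n$-large for $n=\lfloor\epsilon\Lambda\rfloor$. Let $\chi$ be a character of conductor at most $n$. We compute $e_p(\chi)$ after dividing $\chi$ by $\mathrm dt$. This affects the sum defining $\Lambda$ only by $2g_C-2$.
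\begin{itemize}
\item Suppose that $\sum d_\alpha(\chi)n_\alpha\ge\Lambda/2$. Then some $\alpha$ with $d_\alpha(\chi)>0$ has $n_\alpha\ge c_1\Lambda$, for a fixed $c_1>0$. By Lemma \ref{l:active}, at least $c_1\Lambda-j-O(n+1)$ places are active.
\item Otherwise, \eqref{e:ep} gives $\sum_{p\in\Sigma}e_p(\chi)\ge\Lambda/2-n-O(1)$. By Lemma \ref{l:contact}(2), the depth at some $p\in\Sigma$ is at least $\Lambda/(2\delta)-O(n+j)$.
\end{itemize}
For $\epsilon$ small and $\Lambda$ large, both lower bounds exceed $n$. Theorem \ref{t:equi} now gives \eqref{e:pointwise}.

\smallskip
\emph{Step 4: conclusion.} Since $\dim R\le\dim W+l$, Lemma \ref{l:formal}(3) and \eqref{e:pointwise} give $\nu(\psi_R)\le2q-c\Lambda+2\dim W+O(1)$. By Lemma \ref{l:formal}(1) and \eqref{e:classes},
\[
w\bigl([M_R]\LL^{-e_\nn}-[\Omega^N_R]\LL^{-Nd|S|}\bigr)\le-c\Lambda+2\dim W+O(1).
\]
It remains to sum over $R$.
\end{proof}

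With \eqref{e:fixed} and Proposition \ref{p:volume}, this proves part (2) of the theorem of the introduction, and the sufficiency in part (3).

\subsection{Failure of equidistribution}
The necessity in part (3) is a special case of the next statement.

\begin{ptn}\label{p:sharp}
Let $(\YYY_i,\nn_i)$ be a sequence along which the complexity and $\Lambda(\YYY_i,\nn_i)$ are bounded. There are a place $p_0$, an integer $k$, and a jet condition $W$ consisting of one section of $\UUU$ over $kp_0$, such that for every $i$ the space $M_{\nn_i}(W)$ is empty while $\vol_{\nn_i}(W)$ has weight $-2kd$.
\end{ptn}

\begin{proof}
Choose $p_0$ outside the countably many sets $\Sigma$. Fix $i$, and let $\chi$ attain the minimum $\Lambda=\Lambda(\YYY_i,\nn_i)$. Multiplying $\chi$ by an element of $F^\times$, we may assume that $\ord_{p_0}\chi=0$. Then $f_\chi:\UUU\to\mathbf A^1$ is smooth above $p_0$. By \eqref{e:ep}, the sum $\sum d_\alpha(\chi)n_\alpha$ is bounded.

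If $f_\chi$ has a pole of order greater than $e_p(\chi)$ along the fibre above $p$, then its leading coefficient has zero differential, and so is constant. Subtracting such terms repeatedly, we find $b_p\in F_p$ such that $f_\chi-b_p$ has a pole of order at most $e_p(\chi)$ along that fibre. Hence, once the divisor $\sum d_\alpha(\chi)\sigma^*\DDD_\alpha$ is given, $f_\chi\circ\sigma$ lies in a fixed coset of the space of sections of a line bundle of degree $\Lambda$. The functions $f_\chi\circ\sigma$ therefore depend on a bounded number of parameters.

For $k$ larger than this number, the jets along $kp_0$ of the sections in $M_{\nn_i}$ are not dense in the jet space of $\UUU$. A very general jet is thus missed for every $i$. For this jet, the proof of Proposition \ref{p:volume} shows that $\LL^{kd}\vol_{\nn_i}(W)$ equals $1$ modulo negative weights.
\end{proof}

\subsection{The faces of the cone}
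We now prove part (1) of the theorem of the introduction. Since $\NN^\AAA$ is dense in $(\NN\cup\{\infty\})^\AAA$, it amounts to the following.

\begin{thm}\label{t:faces}
Fix a model $\YYY$, a partition $\AAA=\AAA_0\sqcup\AAA_\infty$ with $\AAA_\infty\ne\varnothing$, and the integers $n_\alpha$ for $\alpha\in\AAA_0$. Then $[M_\nn]\LL^{-e_\nn}$ converges as $n=\min_{\alpha\in\AAA_\infty}n_\alpha$ tends to infinity. The error has weight at most $-cn+c^{-1}$, for some $c>0$ depending on the fixed data.
\end{thm}

\begin{proof}
Let $X^\circ=X\setminus\bigcup_{\alpha\in\AAA_0}D_\alpha$. Suppose that $\mathcal O(X^\circ)\ne F$. Since $G$ is unipotent, it fixes a non-zero element of $\mathcal O(X^\circ)/F$. This element is represented by a function $f$ with $f(gx)=f(x)+\chi(g)$, for a non-trivial homomorphism $\chi$. Choose $v\in\fg$ with $\chi(v)=1$. Then $(u,x)\mapsto\exp(uv)x$ is an isomorphism $\mathbf A^1\times f^{-1}(0)\simeq X^\circ$, and $\ker\chi$ is transitive on $U\cap f^{-1}(0)$. Iterating, we obtain an isomorphism
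\[
\mathbf A^m\times X_1^\circ\xrightarrow{\ \sim\ }X^\circ,\qquad(\mathbf u,x)\longmapsto g(\mathbf u)x .
\]
Here $g:\mathbf A^m\to G$ is a morphism, and $X_1^\circ$ is a smooth closed subvariety with $\mathcal O(X_1^\circ)=F$, on which a subgroup of $G$ acts with dense orbit $U\cap X_1^\circ$.

Let $\iota:X_1\to X$ be an equivariant resolution of the closure of $X_1^\circ$ which is an isomorphism over $X_1^\circ$. The boundary of $X_1$ has one component $D_{1,\alpha}$ meeting $X_1^\circ$ for each $\alpha\in\AAA_\infty$. By the product decomposition, its anticanonical coefficient is $\rho_\alpha$, and $\iota^*D_\alpha=D_{1,\alpha}$ on $X_1^\circ$. The remaining components are those of $\iota^*\sum_{\alpha\in\AAA_0}D_\alpha$. Fix a regular projective family $\mathscr X_1\to C$ with generic fibre $X_1$, and let $\DDD'_\alpha$ be the closure of $\iota^*D_\alpha$.

A section in $M_\nn$ is uniquely $g(\mathbf u)\iota(\sigma_1)$, with $\mathbf u\in F^m$ and $\sigma_1$ a section of $\mathscr X_1$. The coordinate functions of $\mathbf A^m$ have poles only along the $D_\alpha$ with $\alpha\in\AAA_0$. So the components of $\mathbf u$ have bounded degree, and $\mathbf u$ ranges over a variety which does not depend on $(n_\alpha)_{\alpha\in\AAA_\infty}$.

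Outside a set $\Sigma_{\mathbf u}$ of bounded cardinality, $\iota_{\mathbf u}=g(\mathbf u)\iota$ extends to a morphism $\mathscr X_1\to\YYY$ which pulls $\DDD_\alpha$ back to $\DDD'_\alpha$. Let $x$ be an arc of $\mathscr X_1$ at $p\in\Sigma_{\mathbf u}$. Whether $\iota_{\mathbf u}(x)$ is an arc of $\YYY$ depends only on a jet of $x$ of bounded order. So do the integers
\[
\ord\iota_{\mathbf u}(x)^*\DDD_\alpha-\ord x^*\DDD'_\alpha ,
\]
and they are bounded. To see this, embed $\YYY$ in a projective space over $C$. The base ideal of $\iota_{\mathbf u}$ contains a power of $t$. On the blow-up of this ideal, the two pulled back divisors agree on the generic fibre, so above $\YYY$ their difference lies between two multiples of the special fibre. By Noetherian induction, these bounds are uniform in $\mathbf u$, and the dependence on $\mathbf u$ and on the jet is constructible.

Cut the variety of pairs consisting of $\mathbf u$ and of such jets into finitely many pieces $W$, on which the sums over $p$ of the above integers are constant. The degrees of $\sigma_1$ along the components of $X_1\setminus X_1^\circ$ are bounded, because the $n_\alpha$ with $\alpha\in\AAA_0$ are fixed. Hence $M_\nn$ is in constructible bijection with a finite disjoint union of spaces $M_{\nn'}(W)$ attached to models of $X_1$. The list of models and of conditions $W$ does not depend on $(n_\alpha)_{\alpha\in\AAA_\infty}$. In each term, $n'_\alpha-n_\alpha$ is constant for $\alpha\in\AAA_\infty$, and the other coordinates of $\nn'$ are constant. So $e_{\nn'}-e_\nn$ is constant as well.

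Since $\mathcal O(X_1^\circ)=F$, every non-constant function on $U\cap X_1^\circ$ has a pole along some $D_{1,\alpha}$. Thus $\Lambda_0(\nn')\ge n-O(1)$. We conclude by Theorem \ref{t:main} and Proposition \ref{p:volume}, applied to $X_1$.
\end{proof}

\subsection{Integral sections}
We finish with the setting of the last theorem of \cite{F1}. Assume that the $D_\alpha$ are geometrically irreducible and have strict normal crossings, and fix a partition $\AAA=\AAA_U\sqcup\AAA_D$. Let $\YYY$ be a model. Let $S_\infty$ be a non-empty finite set of places, near which $\DDD$ has strict normal crossings relative to $C$.

For $s\in S_\infty$, let $\mathsf M_s\subset\AAA_D$ be maximal among the subsets for which $\bigcap_{\alpha\in\mathsf M_s}D_\alpha$ has an $F_s$-point. Let $\Delta_s$ be a connected component of $\YYY_s\cap\bigcap_{\alpha\in\mathsf M_s}\DDD_\alpha$. By maximality and Hensel's lemma, $\Delta_s$ meets no other $\DDD_\alpha$ with $\alpha\in\AAA_D$.

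Given $\nn\in\NN^{\AAA_U}$ and positive integers $\mm=(m_{\alpha,s})_{s\in S_\infty,\,\alpha\in\mathsf M_s}$, let $M_{\nn,\mm}$ be the space of sections of $\YYY$, generically in $U$, which
\begin{itemize}
\item have degree $n_\alpha$ along $\DDD_\alpha$ for $\alpha\in\AAA_U$;
\item meet the $\DDD_\alpha$ with $\alpha\in\AAA_D$ only above $S_\infty$;
\item pass through $\Delta_s$ and have contact order $m_{\alpha,s}$ with $\DDD_\alpha$ at $s$, for $\alpha\in\mathsf M_s$.
\end{itemize}
Its expected dimension is
\[
e_{\nn,\mm}=\sum_{\alpha\in\AAA_U}\rho_\alpha n_\alpha+\sum_{s,\alpha}(\rho_\alpha-1)m_{\alpha,s}+\rho_0+d(1-g_C).
\]
Put $\YYY^\circ=\YYY\setminus\bigcup_{\alpha\in\AAA_D}\DDD_\alpha$, and let $n$ be the smaller of $\min_{\alpha\in\AAA_U}n_\alpha$ and $\max_s\min_{\alpha\in\mathsf M_s}m_{\alpha,s}$.

\begin{thm}\label{t:integral}
There is a $c>0$ such that $[M_{\nn,\mm}]\LL^{-e_{\nn,\mm}}$ differs by a class of weight at most $-cn+c^{-1}$ from the non-zero motivic Euler product
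\begin{multline*}
\Bigl(\frac{[\Pic^0C]\,\LL^{-g_C}}{1-\LL^{-1}}\Bigr)^{|\AAA_U|}
\prod_{p\notin S_\infty}(1-\LL^{-1})^{|\AAA_U|}\frac{[\YYY_p^\circ]}{\LL^d}\\
\times\prod_{s\in S_\infty}(1-\LL^{-1})^{|\AAA_U|}\frac{(\LL-1)^{|\mathsf M_s|}[\Delta_s]}{\LL^d}.
\end{multline*}
\end{thm}

\begin{proof}
Let $z_\alpha$, for $\alpha\in\mathsf M_s$, be local equations of the $\DDD_\alpha$ along $\Delta_s$. Adjoin the functions $u_\alpha=t^{-m_{\alpha,s}}z_\alpha$, and keep in the new fibre only the points above $\Delta_s$ at which no $u_\alpha$ vanishes. This gives a model $\YYY^\mm$ whose fibre at $s$ is a $\mathbf G_m^{\mathsf M_s}$-torsor over $\Delta_s$. The vector fields coming from $\fg$ are tangent to the boundary, so those which are regular on $\YYY$ are regular on $\YYY^\mm$. The models $\YYY^\mm$ thus have bounded complexity.

The space $M_{\nn,\mm}$ is the space $M_{(\nn,0)}$ of the model $\YYY^\mm$, and the expected dimensions agree. By normal crossings, the local factor of $\YYY^\mm$ at $s$ does not depend on $\mm$. So by Proposition \ref{p:volume}, the volumes converge at a linear rate to the displayed product. By Theorem \ref{t:main}, it remains to prove that $\Lambda(\YYY^\mm,(\nn,0))\ge n-O(1)$. In view of \eqref{e:ep}, it suffices to show that if $f_\chi$ has no pole along the $D_\alpha$ with $\alpha\in\AAA_U$, then for every $s\in S_\infty$
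\begin{equation}\label{e:deep}
e_s(\chi)\ge\min_\alpha m_{\alpha,s}-\ord_s\chi-O(1).
\end{equation}

Let $\mathcal V$ be the space of such homomorphisms $\chi$ over $F_s$. At a point of $\Delta_s$, complete the $z_\alpha$ to coordinates $(z,x)$ and expand $f_\chi=\sum_\aA z^\aA f_{\chi,\aA}(x)$. All exponents are at least some fixed $-N$. We claim that the linear map
\[
\chi\longmapsto(f_{\chi,\aA})_{\aA\le0,\ \aA\ne0}
\]
is injective on $\mathcal V$.

Let $Y$ be the component of $\bigcap_{\alpha\in\mathsf M_s}D_\alpha\otimes F_s$ through the $F_s$-point $z=x=0$. It is projective and stable under $G$. A split unipotent group acting on a complete variety with a rational point has a rational fixed point \cite[Proposition 15.2]{Bo}. Let $y_0\in Y(F_s)$ be such a point. By maximality of $\mathsf M_s$, we have $f_\chi\in(\prod z_\alpha)^{-N}\mathcal O$ near $y_0$.

Let $\mathcal J$ be the submodule of $(\prod z_\alpha)^{-N}\mathcal O$ generated by the monomials having a positive exponent. It does not depend on the choice of the $z_\alpha$. The quotient of $(\prod z_\alpha)^{-N}\mathcal O$ by $\mathcal O+\mathcal J$ is an iterated extension of line bundles on $Y$, so a section of it which vanishes near one point of $Y$ vanishes wherever it is defined. If $\chi$ lies in the kernel of our map, it follows that $f_\chi\in\mathcal O+\mathcal J$ at $y_0$. Any $v\in\fg$ vanishes at $y_0$ and preserves $\mathcal J$. Hence the constant $\chi(v)=v(f_\chi)$ lies in $\mathfrak m_{y_0}+\mathcal J$, and so it is zero. This proves the claim.

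As $\mathcal V$ has finite dimension, for each non-zero $\chi\in\mathcal V$ there is thus a non-zero $\aA\le0$ with $\ord f_{\chi,\aA}\le\ord_s\chi+O(1)$. Choose $\alpha$ with $a_\alpha\ne0$. On $\YYY^\mm$, the coefficient of $u^\aA$ in $u_\alpha\,\partial f_\chi/\partial u_\alpha$ is $a_\alpha t^{\langle\aA,\mm_s\rangle}f_{\chi,\aA}$. This gives \eqref{e:deep}.
\end{proof}

\end{document}
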